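\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{sublemma}{Lemma}
\renewcommand{\thesublemma}{\Alph{sublemma}}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\res}{{\restriction}}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\UU}{\mathbb U}
\newcommand{\BB}{\mathbb B}
\newcommand{\St}{\mathbb S}

\title{The possible numbers of automorphisms\\ of a model of power $\omega_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

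\begin{document}
\maketitle

\begin{abstract}
Shelah, Tuuri and V\"a\"an\"anen proved under CH that a cardinal $\lambda>\omega_1$ is the number of automorphisms of a model of power $\omega_1$ if and only if it is the number of uncountable branches of a tree of height and power $\omega_1$. We study what happens without CH. For $2^\omega<\lambda\le\aleph_{\omega_1}$ the equivalence holds in ZFC. Below the continuum it can fail completely. Relative to an inaccessible cardinal, the numbers of automorphisms above $\omega_1$ can form any prescribed set whose maximum has cofinality $>\omega_1$, while no tree of height and power $\omega_1$ has more than $\omega_1$ uncountable branches. We also determine the possible sets when $\omega_1<2^\omega<\aleph_{\omega_1}$ and the singular cardinal hypothesis holds.
\end{abstract}

\noindent
Write $\sigma(\A)$ for the cardinality of the automorphism group of a model $\A$. All relations and functions are finitary. By a theorem of Kueker [8], a countable model has either countably many or $2^\omega$ automorphisms. Jech [6] showed that the analogous statement for $\omega_1$ can fail. This leads to the problem of describing the set
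$$\Sp=\{\sigma(\A) : |\A|=\omega_1,\ \sigma(\A)>\omega_1\}.$$
Let $\Br$ be the set of cardinals $\lambda>\omega_1$ such that some tree of height and power $\omega_1$ has exactly $\lambda$ uncountable branches. Shelah, Tuuri and V\"a\"an\"anen [12, Theorem 14 and Proposition 15] proved that $\Br\subseteq\Sp$, and that CH implies $\Br=\Sp$. (They leave out the value $2^{\omega_1}$, for which both claims are clear.)

L\"ucke and Shelah [9] extended the passage from trees to automorphism groups to more general inverse systems. On the side of trees, Mitchell [10] obtained $\Br=\emptyset$ from an inaccessible cardinal. Po\'or and Shelah [11], continuing work of Jin and Shelah [7], characterized the possible sets of branch numbers of Kurepa trees. The condition there is closure under suprema of at most $\omega_1$ members. The set $\Br$ has the same closure property, as one sees by taking disjoint unions.

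In this paper we drop CH. Theorem 1 shows that the description by trees largely survives above the continuum. Theorem 3, our main result, shows that below the continuum $\Sp$ can be an arbitrary set of cardinals, even if $\Br$ is empty. This settles which sets can be $\Sp$ when $2^\omega=2^{\omega_1}$. With Corollary 2 it also settles the question when $\omega_1<2^\omega<\aleph_{\omega_1}$ and the singular cardinal hypothesis (SCH) holds. In particular $\Sp$ need not be closed under countable suprema. So the theorem of [12] cannot be made into a theorem of ZFC by replacing trees with some other class of objects closed under countable disjoint unions.

Several of our tools have earlier sources. The two counting arguments for trees, in Theorem 1 and Theorem 5(iii), follow Baumgartner [1]. The first step of our forcing is a variant of Harrington's method [5] for making a set of reals an intersection of $\omega_1$ sets of type $F_\sigma$. The analysis of names by stems comes from Baumgartner and Dordal [2] and, for Laver forcing with a filter, from Brendle and Hru\v s\'ak [3]. Goldstern, Kellner, Mej\'\i a and Shelah [4] used automorphisms of an iteration to prove a preservation theorem. Our collapse is a form of Mitchell's [10]. Above the continuum we use Stewart's forcing for Kurepa trees, as in [11].

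We begin with what can be proved in ZFC.

\begin{theorem}
Suppose that $2^\omega<\aleph_{\omega_1}$ and $\lambda>2^\omega$. If $\lambda\in\Sp$, then $\lambda$ is the supremum of at most $2^\omega$ members of $\Br$. Hence
$$\lambda\in\Sp\iff\lambda\in\Br,$$
except possibly when $\lambda$ is a limit cardinal with $\omega_2\le\cf\lambda\le2^\omega$.
\end{theorem}

\begin{proof}
For each cardinal $\rho$ with $\omega_1\le\rho<\aleph_{\omega_1}$ there is a family of at most $\rho$ subsets of $\rho$, each of power $\omega_1$, such that every uncountable subset of $\rho$ has uncountable intersection with one of them. This follows by induction: if $\rho>\omega_1$, then $\cf\rho\ne\omega_1$, so every uncountable subset of $\rho$ has an uncountable bounded part.

Let $\A$ have universe $\omega_1$ and $\lambda$ automorphisms. The pairs $(g\res\delta,g^{-1}\res\delta)$, where $g$ is an automorphism and $\delta<\omega_1$, form a tree of power at most $2^\omega$. Its uncountable branches correspond exactly to the automorphisms. Take a family of subsets of this tree as above, and close each member downwards. We get at most $2^\omega$ subtrees of power $\omega_1$, and each uncountable branch lies in one of them. As $\lambda>2^\omega$, the supremum of their branch numbers is $\lambda$.

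If this supremum is attained, or if $\cf\lambda\le\omega_1$, then $\lambda\in\Br$. Otherwise $\lambda$ is one of the exceptional cardinals. The inclusion $\Br\subseteq\Sp$ gives the converse.
\end{proof}

\begin{corollary}
Suppose that $2^\omega>\omega_1$. Then $2^\omega$ and $2^{\omega_1}$ are in $\Sp$, and $\lambda\in\Sp$ implies $\lambda^\omega\in\Sp$. If $2^\omega<\aleph_{\omega_1}$, then $\{\lambda\in\Sp:\lambda>2^\omega\}$ is closed under suprema of at most $\omega_1$ members.
\end{corollary}

\begin{proof}
For the first claim, add a pure set of power $\omega$ or $\omega_1$ to a rigid model. For the second, take $\omega$ disjoint copies of a model, each named by a predicate. The third follows from Theorem 1 and the closure property of $\Br$.
\end{proof}

The main theorem is a converse to Corollary 2. It puts no closure condition on the part of $E$ below $\theta$.

\begin{theorem}
Assume GCH. Let $\kappa$ be $\omega_2$ or an inaccessible cardinal, and let $\theta\le\theta'$ be cardinals of cofinality $\ge\kappa$. Let $E$ be a set of cardinals in $[\kappa,\theta']$ such that:
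\begin{itemize}
\item[(i)] $\theta,\theta'\in E$, and $\omega_2\in E$ if $\kappa=\omega_2$;
\item[(ii)] $E'=\{\lambda\in E:\lambda>\theta\}$ is closed under suprema of nonempty sets of power $<\kappa$, and $\lambda^+\in E'$ whenever $\lambda\in E'$ and $\cf\lambda=\omega$.
\end{itemize}
Then there is a generic extension, preserving $\omega_1$ and all cardinals $\ge\kappa$, in which
$$\kappa=\omega_2,\qquad 2^\omega=\theta,\qquad 2^{\omega_1}=\theta',\qquad \Sp=E.$$
If $\theta=\theta'$, then in addition $\Br\subseteq\{\omega_2\}$, and $\Br=\emptyset$ when $\kappa$ is inaccessible.
\end{theorem}

The inaccessible cardinal is needed for omitting $\omega_2$. If $\omega_2$ is not inaccessible in $L$, then $\omega_2\in\Br$; see the proof of Theorem 16 in [12], or [11]. Here are two special cases of the theorem.

\begin{corollary}
\textup{(i)} It is consistent relative to ZFC that $\Br\subseteq\{\omega_2\}$ and
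$\Sp=\{\aleph_n:2\le n<\omega\}\cup\{\aleph_{\omega+1}\}$.

\textup{(ii)} It is consistent relative to an inaccessible cardinal that $2^\omega=2^{\omega_1}=\omega_3$, $\Br=\emptyset$, and some model of power $\omega_1$ has exactly $\omega_2$ automorphisms.
\end{corollary}

Most of the work for Theorem 3 goes into the next result, which does not assume GCH.

\begin{theorem}
Let $\kappa\ge\omega_2$ be regular, let $\theta=\theta^{<\kappa}$, and let $E_0$ be any set of cardinals in $[\kappa,\theta]$ with $\theta\in E_0$. There is a Knaster forcing $\PP$ of power $\theta$ which forces $2^\omega=2^{<\kappa}=\theta$ and the following:
\begin{itemize}
\item[(i)] $E_0\subseteq\Sp$;
\item[(ii)] if $|\A|<\kappa$, then $\sigma(\A)\in E_0$ or $\sigma(\A)\le(2^\mu)^V$ for some $\mu<\kappa$;
\item[(iii)] every member of $\Br$ is $\le(2^{\omega_1})^V$.
\end{itemize}
\end{theorem}

The plan is as follows. For each $\lambda\in E_0$ we add $\omega_1$ graphs on $\omega$, from which a model with $\lambda$ automorphisms is built. We then iterate a form of Laver forcing. The iteration adds no automorphisms to these models. It does add a nontrivial convergent sequence to any automorphism group which depends on infinitely many of them, and such a group then has power $\theta$.

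\medskip
We first describe the iterands. Let $W$ be a set of \emph{coordinates}, and let $F(w,r)$ be a proper filter on $\omega$ for each $w\in W$ and $r\in\omega^{<\omega}$.

A \emph{stem} $t$ consists of a finite set $u(t)\subseteq W$, its \emph{field}, and a finite sequence of pairs $(w,k)\in u(t)\times\omega$. The sequence of numbers paired with $w$ is denoted by $t(w)$. For $b\subseteq W$, the stem $t\res b$ has field $u(t)\cap b$ and is obtained by deleting the entries with $w\notin b$. We write $s\sqsubseteq t$ if $s$ and $t$ have the same field and $s$ is an initial segment of $t$.

A condition of $\LL$ is a set $T$ of stems with a $\sqsubseteq$-least element $s$, called the stem of $T$, such that $s\sqsubseteq t'\sqsubseteq t\in T$ implies $t'\in T$, and
$$\{k:t^\frown(w,k)\in T\}\in F(w,t(w))\quad\text{for all }t\in T\text{ and }w\in u(t).$$
Its field is $u(T)=u(s)$. A stem $t$ \emph{fits} $T$ if $u(t)\supseteq u(T)$ and $t\res u(T)\in T$. We put $T'\le T$ if every member of $T'$ fits $T$. For $b\subseteq W$, let $T\res b$ consist of the stems $t\res b$, where $t\in T$ and all entries of $t$ after the stem of $T$ have their coordinate in $b$. This is again a condition. We have:
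\begin{itemize}
\item[(L1)] If $t$ fits each of finitely many conditions, they have a common extension with stem $t$.
\item[(L2)] Two stems with the same restriction to the intersection of their fields are restrictions of one stem, whose field is the union of the two fields.
\item[(L3)] If $T\le T_0$ and $u(T_0)\subseteq b$, then $T\res b\le T_0$. If $T'\le T\res b$ and $u(T')\subseteq b$, then $T$ and $T'$ have a common extension whose stem has the same restriction to $W\setminus b$ as the stem of $T$.
\end{itemize}
For (L1), take all $t'\sqsupseteq t$ which fit the given conditions. For (L2), interleave the two sequences. The first part of (L3) is immediate. For the second, choose $t\in T$ witnessing that the stem of $T'$ fits $T\res b$, and apply (L2) and (L1).

Let $K$ be $\LL$-generic. A stem $t$ is \emph{true} if $t\sqsubseteq s\res u(t)$ for the stem $s$ of some member of $K$. If $T\in K$ has stem $s$, then every true $t\sqsupseteq s$ is in $T$. The \emph{real of the coordinate} $w$ is $d=\bigcup\{t(w):t\text{ true},\ w\in u(t)\}$. By density:
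\begin{itemize}
\item[(L4)] If $(A_r)_{r\in\omega^{<\omega}}$ is in the ground model and $A_r\in F(w,r)$ for all $r$, then $d(n)\in A_{d\res n}$ for all large $n$.
\end{itemize}

The iteration is indexed by \emph{atoms} of three kinds. For each $\lambda\in E_0$ there are $\theta$ \emph{blocks} of size $\lambda$. A block $j$ of size $\lambda_j$ has $\lambda_j$ \emph{points}, with a fixed enumeration. For each \emph{level} $\gamma\in\{-1\}\cup\kappa$ there are $\theta$ \emph{tags}. A set of atoms is \emph{closed} if it contains the block of each of its points.

A \emph{symmetry} is a permutation of the atoms which preserves kinds, levels and the relation ``$i$ is a point of $j$''. A \emph{swap} is a symmetry given by a set of disjoint pairs to be exchanged. Either each pair consists of two points of one block, or each pair consists of two tags of one level or two blocks of one size. Exchanged blocks take their points with them, following the enumerations. A swap is \emph{countable} if it is given by countably many pairs.

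A \emph{label} $f$ is a list of distinct points of one of two types. It determines a sequence $(\pi_e)_{e<\omega}$ of swaps.
\begin{itemize}
\item[(a)] The list is $(i;i_0,i_1,\dots)$, with all points in one block $j$, and $\pi_e=(i\ i_e)$. We say that $f$ \emph{belongs to} $j$.
\item[(b)] The list is $(i_n,i_n')_{n<\omega}$, with $i_n$ and $i'_n$ in the same block, and $\pi_e=\prod_{n\ge e}(i_n\ i_n')$. Such a label belongs to no block.
\end{itemize}
We also use a symbol $*$, which belongs to no block. A \emph{coordinate of level} $\gamma<\kappa$ is a pair $(\ell,z)$, where $z$ is a tag of level $\gamma$ and $\ell$ assigns a label or $*$ to each $r\in\omega^{<\omega}$. We require that, for each block $j$, the sequences $r$ such that $\ell(r)$ belongs to $j$ have bounded length. Labels and coordinates are always taken from $V$. Symmetries act on labels, coordinates and stems by renaming atoms.

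Fix a label with swaps $\pi_e$. Say that $\pi_e$ is \emph{free} on a finite set $u$ of coordinates if each $w\in u$ is either fixed by $\pi_e$ or moved outside $u$. This holds for all large $e$, because a given point is sent to a given different point by only finitely many $\pi_e$.

If $\pi_e$ is free on $u=u(t)$, let $t^e$ be the stem with field $u\cup\pi_eu$ obtained by inserting $(\pi_ew,k)$ directly after each entry $(w,k)$ of $t$ with $\pi_ew\ne w$. Then
\begin{equation}\label{double}
t^e\res u=t,\qquad t^e\res\pi_eu=\pi_et,\qquad t^e\res(v\cup\pi_ev)=(t\res v)^e\ \text{ for }v\subseteq u.
\end{equation}

We now define the forcing. A function $y$ with values in $\{0,1\}$ \emph{splits} a pair $\{a,b\}$ if $y(a)\ne y(b)$. Let $\PP_0$ be the finite support product of one Cohen forcing for each tag of level $-1$ and the following forcing for each block $j$.

A condition consists of a number $n$, graphs $M_\alpha$ on $n$ for finitely many $\alpha<\omega_1$, and functions $x_i:n\to2$ for finitely many points $i$ of $j$. An extension may increase $n$, extend the $x_i$, add edges to the $M_\alpha$, and introduce new indices. But a new edge of a graph with an old index must have both ends $\ge$ the old $n$, and must not be split by any $x_i$ with an old index. Thus each block adds $\omega_1$ locally finite graphs on $\omega$ and $\lambda_j$ distinct reals. Each of these reals splits only finitely many edges of each of these graphs.

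Starting from $\PP_0$ we form a finite support iteration $(\PP_\gamma)_{\gamma\le\kappa}$ with $\PP_{\gamma+1}=\PP_\gamma*\dot\LL_\gamma$, and put $\PP=\PP_\kappa$. We write $H$ for the generic filter, $H_\gamma=H\cap\PP_\gamma$, and $V_\gamma=V[H_\gamma]$. In $V_\gamma$ we define a filter $F_f^\gamma$ on $\omega$ for each label $f$, and put $F_*^\gamma=\{\omega\}$. Then $\LL_\gamma$ is the forcing $\LL$ on the coordinates of level $\gamma$, with
$$F((\ell,z),r)=F^\gamma_{\ell(r)}.$$

Let $f$ have swaps $\pi_e$. The filter $F_f^0$ is generated by the cofinite sets and the sets $\{e:\pi_ep\in H_0\}$ for $p\in H_0$. At a limit stage we take the filter generated by the earlier ones. For the successor step, a \emph{scheme above} a stem $s$ is a family in $V_\gamma$ consisting of
\begin{itemize}
\item sets $A_t\in F_f^\gamma$ for $t\sqsupseteq s$, such that $\pi_e$ is free on $u(s)$ for all $e\in A_t$;
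\item conditions $T_{t,e}\in\LL_\gamma$ with stem $t^e$, for $e\in A_t$.
\end{itemize}
If $K$ is the $\LL_\gamma$-generic filter, the \emph{trace} of the scheme is
$$\{e:\ \exists t\sqsupseteq s\ (e\in A_t\text{ and }T_{t,e}\in K)\}.$$
We let $F_f^{\gamma+1}$ be generated by the traces of the schemes above true stems.

We use only the following dense set of conditions. At each of its finitely many levels $\gamma\ge0$, a condition specifies an actual stem $s$ and a countable name $\dot T$, made of pairs $(\check t,r)$ with $r\in\PP_\gamma$, which is outright forced to be a condition with stem $s$. The \emph{support} $\supp(p)$ is the least closed set containing the atoms which occur in $p$, hereditarily through its names. It is countable.

\begin{lemma}
For all $\gamma\le\kappa$ and all labels $f$, with swaps $\pi_e$:
\begin{itemize}
\item[(i)] every symmetry $\pi$ acts as an automorphism of $\PP_\gamma$, and carries $\dot F_f^\gamma$ to $\dot F^\gamma_{\pi f}$;
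\item[(ii)] $F_f^\gamma$ is a proper filter containing $F_f^\beta$ for all $\beta<\gamma$;
\item[(iii)] if $p\in H_\gamma$, then $\{e:\pi_ep\in H_\gamma\}\in F_f^\gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction, simultaneously with the construction. Clause (i) holds because all the definitions are invariant under renaming atoms. At stage $0$, each $q$ is compatible with $\pi_eq$ for all large $e$. So the sets $\{e:\pi_ep\in H_0\}$, $p\in H_0$, are infinite by density, and they form a directed family. Limit stages are immediate. Consider the step from $\gamma$ to $\gamma+1$.

Suppose we have schemes above true stems $s_1,s_2$ with fields $u_1,u_2$. Let $s$ be any true stem with $s\res u_l\sqsupseteq s_l$ for $l=1,2$. For $t\sqsupseteq s$, intersect the two sets attached to $t\res u_1$ and $t\res u_2$, and keep the $e$ for which $\pi_e$ is free on $u(s)$. For these $e$, the two attached conditions have a common extension with stem $t^e$, by \eqref{double} and (L1). This gives a scheme above $s$ whose trace is forced to lie in both given traces. We call it a \emph{refinement}.

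Next consider a scheme above $s$, and a condition $T$ whose stem $s'$ satisfies $t=s'\res u(s)\sqsupseteq s$. Choose $e\in A_t$ with $\pi_e$ free on $u(s')$. Then $(s')^e$ fits both $T$ and $T_{t,e}$. By density, the trace is nonempty whenever $s$ is true. Thus the traces generate a proper filter. Every member of $F_f^\gamma$ is the trace of a scheme above the stem with empty field. This proves (ii).

For (iii), let $p=(p^-,(s,\dot T))\in H_{\gamma+1}$, and let $T$ be the value of $\dot T$. For $t\in T$ choose $p_t\le p^-$ in $H_\gamma$ forcing $t\in\dot T$. Let $A_t$ be the set of $e$ such that $\pi_ep_t\in H_\gamma$ and $\pi_e$ is free on $u(s)$. By induction $A_t\in F_f^\gamma$. For $e\in A_t$, the value of $\pi_e\dot T$ contains $\pi_et$, so it has an extension $T_{t,e}$ with stem $t^e$. Complete the scheme arbitrarily for $t\notin T$.

If $t$ witnesses that $e$ is in the trace, then $t$ is true. Hence $t\in T$, and $\pi_ep\in H_{\gamma+1}$.
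\end{proof}

Say that two conditions \emph{agree} if they have the same Cohen conditions at common tags, the same $n$ in common blocks, and the same graphs and functions at common indices, and if at each level their stems have the same restriction to the common coordinates. By (L1) and (L2), conditions which agree are compatible. The $\Delta$-system lemma now shows that $\PP$ is Knaster. Since $|\PP|=\theta=\theta^{<\kappa}$, we get $2^\omega=2^{<\kappa}=\theta$ in $V[H]$. Every sequence of fewer than $\kappa$ elements of $V$ which lies in $V[H]$ lies in some $V_\gamma$, $\gamma<\kappa$.

For a function from a cardinal $\mu<\kappa$ to itself, we always use a name $\tau$ which gives, for each $\xi<\mu$, a maximal antichain and a value of $\tau(\xi)$ for each of its members. The support of $\tau$ is the union of the supports of these conditions. We write $\supp(p,\tau)$ for $\supp(p)\cup\supp(\tau)$. The next lemma says, in particular, that such names do not detect the sizes of the blocks.

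\begin{lemma}
\textup{(i)} In a generic extension $V^*$ with no new $\omega$-sequences of ordinals, the construction from the same atoms yields the same $\PP$.

\textup{(ii)} Let $\rho$ be an injection of a closed set of fewer than $\kappa$ atoms into the atoms, preserving kinds, levels and the relation ``$i$ is a point of $j$''. On objects with support in $\dom\rho$, the map $\rho$ takes conditions to conditions and names to names, and preserves the order. If $q\Vdash\tau=\tau'$, then $\rho q\Vdash\rho\tau=\rho\tau'$.
\end{lemma}

\begin{proof}
(i) The labels and coordinates are the same. Suppose $\PP_\gamma$ is the same, and let $H_\gamma$ be generic over $V^*$. Since $\PP_\gamma$ is ccc in $V^*$, the models $V[H_\gamma]$ and $V^*[H_\gamma]$ have the same countable sequences of elements of $V$. Schemes and conditions of $\LL_\gamma$ are coded by such sequences. So by induction the two models have the same filters, the same $\LL_\gamma$ and the same schemes. The countable names for conditions are also the same.

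(ii) Collapse $\theta$ to $\omega_1$ with countable conditions. In the extension, $\omega_1$ blocks, $\omega_1$ points of each block and $\omega_1$ tags of each level remain outside the domain of $\rho$, and likewise outside its range. So $\rho$ extends to a symmetry there. By (i), it acts as an automorphism of $\PP$. The assertions concern only the order of $\PP$, so they hold in $V$.
\end{proof}

The following proposition gives clause (i) of Theorem 5.

\begin{proposition}
In $V[H]$ there is, for each block $j$, a model $\A_j$ of power $\omega_1$ with $\sigma(\A_j)=\lambda_j$. It acquires no new automorphisms in an extension with no new reals.
\end{proposition}

\noindent\emph{Proof.}
Let $M_\alpha$ and $x_i$ be the generic graphs and reals of $j$. The universe of $\A_j$ is the disjoint union of $\omega\times2$ and the sets
$$Z_\alpha=\{(\alpha,z):z\text{ is a finite set of edges of }M_\alpha\},\qquad\alpha<\omega_1.$$
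There are unary predicates for the sets $\{a\}\times2$ and $Z_\alpha$. For each $\alpha$ and each edge $\{a,b\}$ of $M_\alpha$, with $a<b$, there is a ternary relation consisting of the triples $((a,k),(b,l),(\alpha,z))$ such that $k\ne l$ if and only if $\{a,b\}\in z$.

An automorphism sends $(a,k)$ to $(a,k+y(a)\bmod2)$ for some $y\in2^\omega$. It must then send $(\alpha,z)$ to $(\alpha,z')$, where $z\mathbin\triangle z'$ is the set of edges of $M_\alpha$ split by $y$. So the automorphisms correspond exactly to the reals which split only finitely many edges of each $M_\alpha$.

These reals include the Boolean algebra $B$ generated by the $x_i$ and the finite sets, where we identify a set with its characteristic function. Since $|B|=\lambda_j$, it remains to show that there are no others.

Fix a countable $\Delta\subseteq\omega_1$, an $\alpha\in\omega_1\setminus\Delta$, and $m<\omega$. Let $D$ be the closed set of reals which split no edge of $M_\alpha$ with both ends $\ge m$.

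A permutation $\varphi\in V$ of $\omega_1$ acts on $\PP$ by renaming the graphs of $j$. It fixes all atoms and stems and commutes with the swaps of points. By induction, as in Lemma 6(i), it is an automorphism which leaves every $F_f^\gamma$ and $\LL_\gamma$ unchanged. It takes a generic filter $H_\gamma*K$ to $(\varphi H_\gamma)*K$.

Call a name \emph{symmetric} if it is forced to equal its image under every $\varphi$ which fixes $\Delta$ pointwise. An object of $V_\gamma$ is symmetric if it has a symmetric $\PP_\gamma$-name. Anything definable from symmetric objects and elements of $V$ is symmetric.

\begin{sublemma}
The following hold in $V_\gamma$ for each $\gamma\le\kappa$.
\begin{itemize}
\item[(I)] Every symmetric $Y\subseteq D$ is a finite subset of $B$.
\item[(II)] Let $f$ be $*$ or a label which does not belong to $j$. Let $(Y_e)_{e<\omega}$ be a symmetric sequence with $Y_e\subseteq D$ for $F_f^\gamma$-almost all $e$. Then one finite set contains $Y_e$ for $F_f^\gamma$-almost all $e$.
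\end{itemize}
\end{sublemma}

\begin{proof}
We use induction on $\gamma$. For $f=*$, clause (II) follows by applying (I) to $\bigcup_eY_e$.

\smallskip
\emph{Stage $0$.} Let $p\in H_0$ force $\dot Y\subseteq D$, where $\dot Y$ is symmetric. We may assume that in the block $j$ the condition $p$ mentions $\alpha$ and has number $n\ge m$. Let $v$ be the set of points of $j$ which it mentions. We claim that if $n\le a<b$ and no $x_i$ with $i\in v$ splits $\{a,b\}$, then no member of $Y$ splits $\{a,b\}$.

Otherwise take $q\le p$, with number $>b$, forcing that $\{a,b\}$ is a counterexample. Choose $\alpha'\notin\Delta$ not mentioned by $q$. Extend $q$ by giving the index $\alpha'$ the graph $M_\alpha^p\cup\{\{a,b\}\}$. The resulting condition is below the image of $p$ under the transposition $(\alpha\ \alpha')$. That image forces that no member of $\dot Y$ splits an edge of $M_{\alpha'}$ with both ends $\ge m$, a contradiction.

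Thus every member of $Y$ coincides from $n$ on with a Boolean combination of the $x_i$, $i\in v$. This gives (I).

For (II), the filter $F_f^0$ is either the cofinite filter or is generated by sets which depend only on a block other than $j$. So it has a base of symmetric sets $A$. Apply (I) to $\bigcup_{e\in A}Y_e$ for a suitable $A$.

\smallskip
\emph{From $\gamma$ to $\gamma+1$.} Work in $V_\gamma$. For a name $\dot Y$ for a set of reals and a stem $t$, let $C(\dot Y,t)$ be the set of $y\in2^\omega$ such that no condition with stem $t$ forces $\dot Y$ to miss a specified clopen neighbourhood of $y$. If $\dot Y$ comes from a symmetric $\PP_{\gamma+1}$-name, then $t\mapsto C(\dot Y,t)$ is symmetric, since the maps $\varphi$ do not move $K$. The same applies to sequences of names. We note three facts.
\begin{itemize}
\item[(C1)] If a condition with stem $t$ forces $\dot Y\subseteq D$, then $C(\dot Y,t)\subseteq D$.
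\item[(C2)] If a condition whose stem restricts to $t$ forces $\dot Y$ to meet a clopen set $O$, then $C(\dot Y,t)$ meets $O$.
\item[(C3)] If $y\in C(\dot Y,t^\frown(w,k))$ for an $F(w,t(w))$-positive set of $k$, then $y\in C(\dot Y,t)$.
\end{itemize}
Here (C1) holds because $D$ is closed, and (C3) follows from the definition of a condition. If (C2) failed, compactness would give finitely many conditions with stem $t$ which together force $\dot Y\cap O=\emptyset$. This contradicts (L1).

Call $t$ \emph{late} if, for each $w=(\ell,z)\in u(t)$, no $\ell(r)$ with $|r|\ge|t(w)|$ belongs to $j$. By the definition of a coordinate, the conditions with late stems are dense. If $t$ is late, so are all $t'\sqsupseteq t$ and all $t^e$.

\smallskip
\noindent\textbf{Claim.} \emph{If $\dot Y$ is symmetric and a condition $T$ with late stem $s$ forces $\dot Y\subseteq D$, then $C(\dot Y,s)$ is a finite subset of $B\cap D$, and some $T'\le T$ with stem $s$ forces $\dot Y\subseteq C(\dot Y,s)$.}

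\smallskip
For $t\in T$, the set $C(\dot Y,t)$ is a finite subset of $B\cap D$, by (C1) and (I) in $V_\gamma$. Let $t\in T$ and $w\in u(t)$. Since $t$ is late, (II) in $V_\gamma$ gives a finite set containing $C(\dot Y,t^\frown(w,k))$ for almost all $k$. By (C3), it follows that $C(\dot Y,t^\frown(w,k))\subseteq C(\dot Y,t)$ for almost all $k$.

Keeping only such successors, we get $T'\le T$ with $C(\dot Y,t)\subseteq C(\dot Y,s)$ for all $t\in T'$. By (C2), $T'$ forces $\dot Y$ to miss every clopen set disjoint from the finite set $C(\dot Y,s)$. The Claim is proved. By density it gives (I) in $V_{\gamma+1}$.

\smallskip
For (II), let $T\in K$ force that $\dot Y_e\subseteq D$ for all $e$ in the trace of a scheme $(A_t,T_{t,e})$. Extending $T$ and refining the scheme, we may assume that the stem $s$ of $T$ is late and that the scheme is above $s$. For $t\sqsupseteq s$ put $C_{t,e}=C(\dot Y_e,t^e)$, with $C_{t,e}=\emptyset$ when $\pi_e$ is not free on $u(s)$. Let
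$$C_t=\{y:\ y\in C_{t,e}\text{ for an }F_f^\gamma\text{-positive set of }e\}.$$
These families are symmetric, since their definitions use neither $T$ nor the scheme.

Let $t\in T$ and $e\in A_t$. The conditions $T$ and $T_{t,e}$ have a common extension with the late stem $t^e$, and it forces $\dot Y_e\subseteq D$. By the Claim, $C_{t,e}\subseteq D$, and some $T'_{t,e}$ with stem $t^e$ forces $\dot Y_e\subseteq C_{t,e}$. Hence $C_t\subseteq D$. By (II) in $V_\gamma$, there is $A_t'\subseteq A_t$ in $F_f^\gamma$ such that $C_{t,e}\subseteq C_t$ for all $e\in A_t'$. Use $A_t'$ and $T'_{t,e}$ to form a new scheme, unchanged for $t\notin T$.

In $V_{\gamma+1}$, the union of the $C_t$ over all true $t\sqsupseteq s$ is symmetric. It is contained in $D$, because all these $t$ are in $T$. By (I), already proved for $\gamma+1$, it is finite. It contains $Y_e$ for every $e$ in the trace of the new scheme.

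\smallskip
\emph{Limit $\gamma$.} Let $\dot Y$ be a symmetric $\PP_\gamma$-name and let $\beta<\gamma$. In $V_\beta$, let $Y^\beta$ be the set of reals $y$ such that, for each clopen neighbourhood of $y$, some condition of $\PP_\gamma/H_\beta$ forces $\dot Y$ to meet it. This set is symmetric. If a member of $H_\beta$ forces $\dot Y\subseteq D$, then $Y^\beta\subseteq D$. If $Y^\beta$ is finite, then $Y\subseteq Y^\beta$, by compactness.

Every member of $H_\gamma$ lies in some $H_\beta$, so (I) follows by induction. For (II), choose $\beta$ and $A\in F_f^\beta$ such that a member of $H_\beta$ forces $\dot Y_e\subseteq D$ for all $e\in A$. Then apply (II) in $V_\beta$ to $(Y_e^\beta)_{e<\omega}$.
\end{proof}

Now suppose that $y\in V[H]$ splits only finitely many edges of each $M_\alpha$. A countable name for $y$ mentions, hereditarily, only a countable set $\Delta$ of graph indices. For this $\Delta$ the set $\{y\}$ is symmetric. Choose $\alpha\notin\Delta$, and then $m$ with $y\in D$. By Lemma A, $y\in B$. This proves Proposition 8. \hfill$\square$

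\medskip
We next show that no unwanted cardinals appear. For use in the collapse, we prove this for a class of groups somewhat wider than automorphism groups.

Let $G\in V[H]$ be a group of permutations of a cardinal $\mu<\kappa$. Call $G$ \emph{sequentially closed} if it contains every permutation of $\mu$ which is the pointwise limit of an $\omega$-sequence from $G$. Call $G$ \emph{invariant} if it has a name $\dot G$ for which there is a closed set $R_0$ of fewer than $\kappa$ atoms such that $\Vdash\pi\dot G=\dot G$ for every countable swap $\pi$ fixing $R_0$ pointwise.

\begin{proposition}
If $G$ is invariant and sequentially closed, then $|G|\in E_0$ or $|G|\le(2^{\mu'})^V$ for some $\mu'<\kappa$.
\end{proposition}

\noindent\emph{Proof.}
Since $|G|\le\theta\in E_0$, we may assume $|G|<\theta$. Fix $\dot G$ and $R_0$. Choose $\beta<\kappa$ above the levels of all tags in $R_0$. Increasing $\mu$, and letting $G$ fix the new elements, we may assume $\mu\ge|R_0|+|\beta|+\omega_1$.

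\begin{sublemma}
No sequence of nonidentity elements of $G$ converges pointwise to the identity.
\end{sublemma}

\begin{proof}
Suppose $(g_n)$ is such a sequence. Passing to a subsequence, we may choose $\xi_n$ moved by $g_n$ so that all later $g_k$ fix both $\xi_n$ and $g_n(\xi_n)$. The sequence lies in some $V_\gamma$, $\gamma<\kappa$. Let $d$ be the real of a coordinate of level $\gamma$ whose function $\ell$ is constant, with value a label of type (b).

The filter of this label contains the cofinite sets. So by (L4), $d$ is strictly increasing from some $l_0$ on. Also by (L4), for each $\xi<\mu$ and all large $l$, every $g_k$ with $k\ge d(l)$ fixes the images of $\xi$ under all products of distinct factors from $g_{d(0)},\dots,g_{d(l-1)}$. For $x:\omega\setminus l_0\to2$ put
$$h_l^x=g_{d(l-1)}^{x(l-1)}\circ\cdots\circ g_{d(l_0)}^{x(l_0)}.$$
Then $h_l^x(\xi)$ is eventually constant. So is $(h_l^x)^{-1}(\xi)$, since $g_k(\xi)=\xi$ for large $k$. Thus $h_l^x$ converges to a permutation $h^x$, which is in $G$.

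If $x$ and $x'$ first differ at $l$, then $h^x$ and $h^{x'}$ differ at $(h_l^x)^{-1}(\xi_{d(l)})$. So $|G|\ge2^\omega=\theta$, a contradiction.
\end{proof}

\begin{sublemma}
Let $p\in H$ force $\tau\in\dot G$. Let $a$ be either a set of at most $\mu$ blocks and tags outside $R_0$, with $\lambda=\theta$, or the singleton of a point outside $R_0$, with $\lambda$ the size of its block. Let $\pi$ swap $a$ with a set $a'$ disjoint from $a\cup R_0\cup\supp(p,\tau)$. If $p\Vdash\tau\ne\pi\tau$, then $|G|\ge\lambda$.
\end{sublemma}

\begin{proof}
By the ccc, $p$ forces $\tau$ and $\pi\tau$ to differ on a fixed countable set $\Xi\subseteq\mu$. Keeping only the members of $a$ which are in $\supp(\tau\res\Xi)$, we may assume that $a$ is countable.

Choose pairwise disjoint copies $a_\nu$ of $a$, for $\nu<\lambda$, avoiding all the atoms mentioned so far. Let $\pi_\nu$ swap $a$ with $a_\nu$. Then $\pi_\nu p\Vdash\pi_\nu\tau\in\dot G$. For $\nu'\ne\nu$, apply to $p\Vdash\tau\ne\pi\tau$ the symmetry which exchanges $a$ with $a_\nu$ and $a'$ with $a_{\nu'}$. This gives $\pi_\nu p\Vdash\pi_\nu\tau\ne\pi_{\nu'}\tau$.

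If $q\le p$, then $a_\nu$ misses $\supp(q)$ for all but countably many $\nu$. For these $\nu$, the conditions $q$ and $\pi_\nu q$ agree. By density, each uncountable subset of $\lambda$ in $V$ contains a $\nu$ with $\pi_\nu p\in H$. Partitioning $\lambda$ into $\lambda$ uncountable sets, we obtain $\lambda$ such indices.
\end{proof}

\begin{sublemma}
$G\subseteq V_\beta$.
\end{sublemma}

\begin{proof}
Suppose $g\in G$ first appears in $V_\delta$, where $\delta>\beta$. Let $\tau$ be a $\PP_\delta$-name for $g$. Take $p\in H$ forcing $\tau\in\dot G$, such that $p\res\delta$ forces $\tau\notin V_\gamma$ for all $\gamma<\delta$. Let $a$ be the set of tags of levels $\ge\beta$ in $\supp(\tau)$, and take $\pi$ as in Lemma C. Since $|G|<\theta$, some $q\le p\res\delta$ in $\PP_\delta$ forces $\tau=\pi\tau$. We show that this is impossible.

Suppose $\delta$ is a limit. Choose $\gamma\in[\beta,\delta)$ with $q\in\PP_\gamma$, and a $\PP_\gamma$-generic filter $H'$ containing $q$. As $q$ forces $\tau\notin V_\gamma$, there is $\xi$ such that the conditions $r$ in the antichain for $\tau(\xi)$ with $r\res\gamma\in H'$ do not all give the same value. Take $r'$ in the antichain for $(\pi\tau)(\xi)$ with $r'\res\gamma\in H'$. Then take such an $r$ giving a value different from that of $r'$. At levels $\ge\gamma$, the conditions $r$ and $r'$ have disjoint fields. So $q,r,r'$ have a common extension, a contradiction.

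Suppose $\delta=\gamma+1$. Work in a $\PP_\gamma$-extension below $q\res\gamma$, and let $T$ be the value of $q(\gamma)$. Let $b$ be the set of coordinates of level $\gamma$ whose tag is in $a$, and let $b'$ be its complement. Each $\tau(\xi)$ is decided by a predense set of conditions with fields in $b$. The same holds for $(\pi\tau)(\xi)$ and $b'$.

The condition $T\res b$ is compatible with $T$, so it does not decide all values of $\tau$. By (L3) it has extensions $T_0,T_1$, with fields in $b$, which decide some $\tau(\xi)$ differently. Again by (L3), there are $T_l'\le T,T_l$ for $l=0,1$ such that $T_0'\res b'$ and $T_1'\res b'$ have the same stem. These two restrictions have a common extension, with field in $b'$, which decides $(\pi\tau)(\xi)$. By (L3) it is compatible with both $T_0'$ and $T_1'$. This contradicts $T\Vdash\tau=\pi\tau$.
\end{proof}

Say that $g$ is \emph{supported} by a set of atoms if $g$ has a $\PP_\beta$-name with support in that set. Choose in $V$ a closed set $R\supseteq R_0$ of power $\mu^+$ which contains $\mu^+$ blocks, $\mu^+$ points of each of its blocks, and $\mu^+$ tags of each level $<\beta$. Let $R^*$ be $R$ together with all points of its blocks.

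\begin{sublemma}
Every $g\in G$ is supported by $R^*$.
\end{sublemma}

\begin{proof}
Otherwise let $\tau$ be a $\PP_\beta$-name for $g$, and let $p\in H$ force that $\tau$ is in $\dot G$ and is not supported by $R^*$. Let $a$ consist of the blocks and tags in $\supp(\tau)\setminus R$, and take $\pi$ as in Lemma C. Since $|G|<\theta$, some $q\le p$ forces $\tau=\pi\tau$.

Each atom of $\supp(\pi\tau)$ is either in $\supp(\tau)\cap R^*$, or is a tag or block of $a'$, or is a point of a block of $a'$. There is enough room in $R$ for the atoms of the last two sorts. So we can choose $\rho$ as in Lemma 7(ii), defined on $\supp(p,q,\tau,\pi\tau)$, which is the identity on $\supp(p,\tau)$ and maps $\supp(\pi\tau)$ into $R^*$. Then $\rho q\le p$ and $\rho q\Vdash\tau=\rho\pi\tau$, contrary to the choice of $p$.
\end{proof}

\begin{sublemma}
Every $g\in G$ is supported by $R\cup v$ for some finite $v\subseteq R^*\setminus R$.
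\end{sublemma}

\begin{proof}
Let $\tau$ be a $\PP_\beta$-name for $g$ with support in $R^*$. Suppose that $p\in H$ forces $\tau$ to be an element of $\dot G$ for which the lemma fails. Put $b=\supp(\tau)\setminus R$. Give the points $i\in b$ distinct partners $i'\in R\setminus(R_0\cup\supp(\tau))$, with $i'$ in the block of $i$. For $c\subseteq b$, let $\pi^c$ exchange each $i\in c$ with $i'$.

For finite $v\subseteq b$, the name $\pi^{b\setminus v}\tau$ has support in $R\cup v$. So $p$ forces it to differ from $\tau$ on some fixed countable set $\Xi_v$. Choose a countable $c\subseteq b$ which contains $b\cap\supp(\tau\res\Xi_v)$ for every finite $v\subseteq c$. Then
$$p\Vdash\tau\ne\pi^{c\setminus v}\tau\quad\text{for every finite }v\subseteq c.$$
In particular $c$ is infinite. An enumeration of $c$, with the partners, is a label $f$ of type (b). Let $\pi_e$ be its swaps, and let $g_e\ne g$ be the value of $\pi_e\tau$.

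Choose $\gamma\in[\beta,\kappa)$ with $p\in\PP_\gamma$. By Lemma 6(iii), $\pi_ep\in H$ for $F_f^\gamma$-almost all $e$, and then $g_e\in G$. The same lemma, applied to a condition deciding $\tau(\xi)$, shows that for each $\xi$ we have $g_e(\xi)=g(\xi)$ for almost all $e$.

Let $d$ be the real of a coordinate of level $\gamma$ whose function $\ell$ has constant value $f$. By (L4), a tail of the sequence $g^{-1}g_{d(n)}$ contradicts Lemma B.
\end{proof}

For each $g\in G$ choose a minimal set $v_g$ as in Lemma F. Call a block \emph{active} if it has a point in some $v_g$.

\begin{sublemma}
If $j$ is active, then $|G|\ge\lambda_j$. Only finitely many blocks are active.
\end{sublemma}

\begin{proof}
Let $i\in v_g$ be a point of $j$. Let $\tau$ be a $\PP_\beta$-name for $g$ with support in $R\cup v_g$. Let $p\in H$ force that $\tau$ is in $\dot G$ and is not supported by $R\cup(v_g\setminus\{i\})$. Choose distinct points $i_e$ of $j$ in $R\setminus(R_0\cup\supp(p,\tau))$. This gives a label $f$ belonging to $j$, with swaps $\pi_e=(i\ i_e)$. Since $\pi_e\tau$ has support in $R\cup(v_g\setminus\{i\})$, we have $p\Vdash\tau\ne\pi_e\tau$ for all $e$. Lemma C gives $|G|\ge\lambda_j$.

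Suppose there are distinct active blocks $j_n$, $n<\omega$. Choose such data $g_n,\tau_n,p_n,f_n$ for each of them. Let $\pi_e^n$ be the swaps of $f_n$, and let $g_{n,e}\ne g_n$ be the value of $\pi_e^n\tau_n$. Choose $\gamma\in[\beta,\kappa)$ such that the sequence of data is in $V_\gamma$ and all $p_n$ are in $\PP_\gamma$. By Lemma 6(iii),
$$A_{n,\xi}=\{e:\pi_e^np_n\in H\text{ and }g_{n,e}(\xi)=g_n(\xi)\}\in F_{f_n}^\gamma.$$

The sequence $(f_n)$ need not be in $V$, but its range is covered by a countable set $\Lambda\in V$ of labels of type (a). In $V$, list without repetition the blocks to which members of $\Lambda$ belong. Let $(f_{l,k})_{k<\omega}$ list the members of $\Lambda$ belonging to the $l$th block, with repetitions allowed. Define
$$\ell(r)=*\ \text{ if $|r|$ is even},\qquad \ell(r)=f_{l,r(2l)}\ \text{ if }|r|=2l+1.$$
With any tag of level $\gamma$ this is a coordinate. Let $d$ be its real.

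The values $d(2l)$ are unrestricted. So by density there are infinitely many $l$ such that $f_{l,d(2l)}=f_{n(l)}$ for some $n(l)$. For each $\xi$, (L4) shows that $d(2l+1)\in A_{n(l),\xi}$ for all but finitely many of these $l$. Thus a tail of the sequence $g_{n(l)}^{-1}\,g_{n(l),d(2l+1)}$ contradicts Lemma B.
\end{proof}

Let $\lambda$ be the largest size of an active block, or $0$ if there is none. By induction on the stages, at most $2^\mu$ conditions of $\PP_\beta$ have support in a given set of $\mu^+$ atoms. So at most $2^\mu$ names have support in it, counting in $V$. By Lemmas F and G,
$$\lambda\le|G|\le\lambda+(2^\mu)^V.$$
This proves Proposition 9. \hfill$\square$

\medskip
\noindent\emph{Proof of Theorem 5.}
Clause (i) is Proposition 8.

For (ii), let $\A$ have an infinite cardinal $\mu<\kappa$ as universe. Replacing its vocabulary by predicates for the orbits of finite tuples does not change the automorphism group. So here, and from now on, we may assume that a model of power $\mu$ is coded by a subset of $\mu$. Then $\A$ has a name with support of power at most $\mu$. Its automorphism group is therefore invariant. It is also sequentially closed, so Proposition 9 applies.

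For (iii), suppose $p$ forces that $\dot b_\nu$, $\nu<(2^{\omega_1})^+$, are distinct uncountable branches of a tree of height and power $\omega_1$. By the ccc, we can colour each pair $\{\nu,\nu'\}$ by a level $\delta<\omega_1$ at which $p$ forces the two branches to differ. The Erd\H os--Rado theorem $(2^{\omega_1})^+\to(\omega_2)^2_{\omega_1}$ yields a level with $\omega_2$ nodes, a contradiction. \hfill$\square$

\begin{remark}
The proof of (iii) works for any ccc forcing. After adding $\aleph_{\omega_1}$ Cohen reals to a model of GCH, we therefore have $\Br\subseteq\{\omega_2\}$, while $2^{\omega_1}=(2^\omega)^+\in\Sp$. So the hypothesis $2^\omega<\aleph_{\omega_1}$ of Theorem 1 cannot be weakened to $2^\omega\le\aleph_{\omega_1}$.
\end{remark}

Now let $\kappa$ be inaccessible. We shall collapse it to $\omega_2$ without putting any further cardinal into $\Sp$.

Identify the tags of level $-1$ with the ordinals below $\theta$, and let $C=(c_\nu)_{\nu<\theta}$ be their Cohen reals. Let $\UU\in V$ consist of the functions $q$ on the uncountable successor cardinals $\gamma<\kappa$ such that:
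\begin{itemize}
\item $q(\gamma)$ is a countable name, in the forcing adding $C\res\gamma$, for a countable partial function from $\omega_1$ to $\gamma$;
\item $q(\gamma)$ is the empty name for all but countably many $\gamma$.
\end{itemize}
Put $q\le r$ if $\Vdash q(\gamma)\supseteq r(\gamma)$ for all $\gamma$. This forcing is countably closed, and it is $\kappa$-cc by the $\Delta$-system lemma.

Let $q[C]$ be the sequence of the values of the names $q(\gamma)$. Let $\QQ=\{q[C]:q\in\UU\}$, ordered by coordinatewise extension. If $r[C]\le q[C]$, then $r[C]=r'[C]$ for some $r'\le q$: let $r'(\gamma)$ name $r(\gamma)$ if this extends $q(\gamma)$, and $q(\gamma)$ otherwise. So $q\mapsto q[C]$ is a projection. Let $U$ be $\UU$-generic over $V[H]$, let $k$ be the induced $\QQ$-generic filter, and put $N=V[H][k]$.

\begin{proposition}
The extension $N$ preserves $\omega_1$ and the cardinals $\ge\kappa$. It satisfies $\kappa=\omega_2$, $2^\omega=2^{\omega_1}=\theta$, $\Sp=E_0$ and $\Br=\emptyset$.
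\end{proposition}

\noindent\emph{Proof.}
We have $V[H]\subseteq N\subseteq V[U][H]$. Since $\PP$ is ccc in $V[U]$, the product $\UU\times\PP$ is $\kappa$-cc, and these three models have the same $\omega$-sequences of ordinals. The filter $k$ collapses the cardinals between $\omega_1$ and $\kappa$. This gives the assertions about cardinals. Proposition 8 gives $E_0\subseteq\Sp$.

Let $\alpha<\kappa$ be a strong limit cardinal of uncountable cofinality in $V$. Split $\UU=\UU_\alpha\times\UU^\alpha$ and $\QQ=\QQ_\alpha\times\QQ^\alpha$ into the parts below and above $\alpha$. Let $U_\alpha$ and $k_\alpha$ be the generic filters on the lower parts, and put $N_\alpha=V[H][k_\alpha]$. Note that $|\UU_\alpha|=\alpha$. By the $\kappa$-cc, each subset of $\omega_1$ in $N$ lies in some such $N_\alpha$.

\begin{sublemma}
Let $\mathcal X\in N_\alpha$, and let $X$ be the set of functions $\omega_1\to\omega_1$ in $N$ all of whose finite restrictions are in $\mathcal X$. If $|X\cap N_\alpha|<\theta$, then $X\subseteq N_\alpha$.
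\end{sublemma}

\begin{proof}
We may assume that $\mathcal X$ consists of finite partial functions from $\omega_1$ to $\omega_1$. Put $V'=V[C\res\alpha][k_\alpha]$. Since $\QQ_\alpha\in V[C\res\alpha]$, the product lemma shows that $N_\alpha$ is a generic extension of $V'$ by $\PP'=\PP/(C\res\alpha)$. This forcing is ccc in $V'$, by the same $\Delta$-system argument as before. Also, $V'$ has the same $\omega$-sequences of ordinals as $V[C\res\alpha]$.

Work in $V'$. For $q,r\in\UU^\alpha$ write $q\le'r$ if $\PP'$ forces $q[C]\le r[C]$. We need two facts. The cardinal $\alpha^+$ is computed in $V$, and it is preserved in $V'$.

First, suppose $(q_s)_{s\in2^{<\omega}}$ is $\le'$-decreasing along branches, and $\alpha\le\nu<\alpha^+$. Then there is $q\in\UU^\alpha$ such that, coordinatewise,
\begin{equation}\label{fusion}
\Vdash q[C]=\bigcup_n q_{c_\nu\res n}[C].
\end{equation}
Indeed, the family is in $V[C\res\alpha]$, and its nontrivial coordinates are covered by a countable set in $V$. Each coordinate $\gamma$ is at least $\alpha^+$, so the union at $\gamma$ is computed from $C\res\gamma$. In particular, $\le'$-decreasing $\omega$-sequences have lower bounds.

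Second, suppose $p$ forces that $\dot{\mathcal D}\subseteq\QQ^\alpha$ is open and dense below $q[C]$. Then $p\Vdash r[C]\in\dot{\mathcal D}$ for some $r\le'q$. To see this, use the projection and the first fact to build an antichain of conditions $p_\xi\le p$ and a $\le'$-decreasing sequence $r_\xi\le' q$ with $p_\xi\Vdash r_\xi[C]\in\dot{\mathcal D}$. The antichain becomes maximal below $p$ at a countable stage, and we take a lower bound of the $r_\xi$. The same holds for $\QQ^\alpha\times\QQ^\alpha$.

Suppose now that $p\in H$, and that $(p,q_\emptyset[C])$ forces $\dot x\in X\setminus N_\alpha$. Using the second fact for pairs, build a family $(q_s)$ as above and $\PP'$-names $\dot h_s$ for finite functions, so that $p$ forces
$$q_s[C]\Vdash_{\QQ^\alpha}\dot h_s\subseteq\dot x,\qquad \dot h_{s0}\text{ and }\dot h_{s1}\text{ are incompatible}.$$
The condition $p$, the names $\dot h_s$ and a name for $\mathcal X$ involve at most $\omega_1$ atoms. Choose $\nu\in[\alpha,\alpha^+)$ not among them, and take $q$ as in \eqref{fusion}.

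Below $q$, build a $\le'$-decreasing sequence $(r_\xi)_{\xi<\omega_1}$ such that $p$ forces that $r_\xi[C]$ decides $\dot x(\xi)$. The decided values give a $\PP'$-name $\dot y$. The condition $p$ forces that $\dot y$ has all its finite restrictions in $\mathcal X$ and extends every $\dot h_{c_\nu\res n}$.

Now exchange $\nu$ with any tag $\nu'\in[\alpha,\theta)$ outside the $\omega_1$ atoms just mentioned. We obtain a member of $X\cap N_\alpha$ extending every $h_{c_{\nu'}\res n}$. These are $\theta$ different members, a contradiction.
\end{proof}

Lemma H applies to the uncountable branches of a tree on $\omega_1$. It also applies to the automorphisms of a model on $\omega_1$, if $g$ is coded by $\xi\mapsto(g(\xi),g^{-1}(\xi))$.

Put $V''=V[U_\alpha]$. In $V''$ the cardinal $\kappa$ is inaccessible and $\theta^{<\kappa}=\theta$. By Lemma 7(i), Theorem 5 and Proposition 9 apply to $V''[H]$ as an extension of $V''$. This model contains $N_\alpha$.

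A tree of height and power $\omega_1$ in $N_\alpha$ therefore has fewer than $\kappa$ uncountable branches in $N_\alpha$. By Lemma H it has no others in $N$. So $\Br=\emptyset$ in $N$.

Let $\A\in N_\alpha$ be a model on $\omega_1$, and let $G$ be its automorphism group in $N_\alpha$. In $V''[H]$ the group $G$ is sequentially closed, since $N_\alpha$ contains all $\omega$-sequences from $G$. It is also invariant. Indeed, a countable swap $\pi$ belongs to $V$, so $V[\pi H]=V[H]$. If $\pi$ fixes the Cohen tags below $\alpha$ and the support of a name for $\A$, then it leaves $k_\alpha$, $N_\alpha$ and $\A$ unchanged, and hence also $G$.

By Proposition 9, $|G|\in E_0$ or $|G|<\kappa$. If $|G|=\theta$, then $\sigma(\A)=\theta$ in $N$. Otherwise Lemma H shows that $G$ is the full automorphism group in $N$. Hence $\Sp=E_0$ in $N$. \hfill$\square$

\medskip
It remains to add the cardinals above the continuum.

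\medskip
\noindent\emph{Proof of Theorem 3.}
Put $E_0=E\setminus E'$. By GCH, $\theta^{<\kappa}=\theta$ and $(\theta')^{<\kappa}=\theta'$. If $\kappa$ is inaccessible, let $N$ be the model of Proposition 10. If $\kappa=\omega_2$, let $N=V[H]$ and let $\UU$ be trivial. In both cases $\Sp=E_0$ in $N$, and $\Br$ is as stated. If $\theta=\theta'$ we are done, so assume $\theta<\theta'$.

For $\lambda\in E'$, Stewart's forcing consists of the pairs $(t,h)$ with the following properties. For some $\delta<\omega_1$, $t$ is a countable subtree of $2^{\le\delta}$ in which every node extends to level $\delta$. The function $h$ is a countable partial function from $\lambda$ into that level. Conditions are strengthened by end-extending $t$, extending the values of $h$, and enlarging its domain.

Let $\St\in V$ be the countable support product of $\theta'$ copies of this forcing for each $\lambda\in E'$. It is countably closed and $\omega_2$-cc. The factor with index $\iota$ adds a tree $T_\iota$ with countable levels, together with $\lambda_\iota$ distinct generic branches.

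These are all the uncountable branches of $T_\iota$ in the extension by $\St$. Given a name for another one, build a decreasing $\omega$-sequence of conditions whose heights at $\iota$ increase to some $\delta$. Arrange that the sequence decides the branch below $\delta$, separates it from every generic branch mentioned, and puts a generic branch through every node. Take a lower bound whose level $\delta$ contains only the limits of these generic branches. It leaves no room for the other branch, a contradiction.

Let $S$ be $\St$-generic over $V[U][H]$. Our final model is $N[S]\subseteq V[S][U][H]$. The forcing $\St\times\UU\times\PP$ is $\kappa$-cc and has power $\theta'$, and $N[S]$ has the same $\omega$-sequences of ordinals as $V[H]$. So in $N[S]$ the cardinals are as required, $2^\omega=\theta$, $2^{\omega_1}\le\theta'$ and $E_0\subseteq\Sp$.

It is well known that neither countably closed forcing nor Knaster forcing adds uncountable branches to a tree of height $\omega_1$ with countable levels. Hence $E'\subseteq\Br\subseteq\Sp$ in $N[S]$, and $2^{\omega_1}=\theta'$.

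Let $\A\in N[S]$ be a model on $\omega_1$ with $\omega_1<\sigma(\A)<\theta'$. We must show that $\sigma(\A)\in E$. All index sets below are taken from $V$. By the $\kappa$-cc, $\A$ lies in $N_0=N[S_0]$, where $S_0$ is the restriction of $S$ to a set $I_0$ of fewer than $\kappa$ trees and to fewer than $\kappa$ of their branches. By Lemma 7(i), $N_0$ arises from $V[S_0]$ exactly as $N$ arose from $V$. Thus $N_0$ satisfies $\Sp=E_0$ and $2^{\omega_1}=\theta$. This remains so if countably many branches are added to $S_0$.

Let $y=(y_i)_{i\in Y}$ list the remaining generic branches of the trees with index in $I_0$. For $b\subseteq Y$, let $\BB(b)$ consist of the countable partial functions in $V$ which assign to indices $i\in b$ nodes of the corresponding trees, ordered by extension. The quotient of $\St$ by $S_0$ is equivalent to the product of $\BB(Y)$ and the factors outside $I_0$. Moreover $\BB(b\cup b')=\BB(b)\times\BB(b')$ for disjoint $b,b'$. Write $N_0[b]$ for $N_0[y\res b]$.

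We use the following copying argument. Suppose a set of factors adds a new automorphism of $\A$ over an intermediate model, and has $\chi>\omega$ disjoint copies among the factors not used in that model. Then $\sigma(\A)\ge\chi$. Indeed, since supports are countable, $\chi$ of the copies of the relevant condition are in the generic filter, as in Lemma C. The resulting automorphisms are distinct by mutual genericity.

Any fewer than $\kappa$ factors outside $I_0$ have $\theta'$ disjoint copies. So all automorphisms of $\A$ lie in $N_0[Y]$.

We claim that each of them lies in $N_0[c]$ for a countable $c\subseteq Y$. Otherwise there are $b\subseteq Y$ of power $<\kappa$, a $\BB(b)$-name $\tau\in N_0$, and a condition $h$ met by $y$, such that $h$ forces $\tau$ to be an automorphism lying in no such $N_0[c]$ with $c\subseteq b$. Put $b_1=b\setminus\dom h$. Give the indices $i\in b_1$ distinct partners $i'\in Y\setminus b$ for the same tree.

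Read off the first bit of one generic branch from each of $|b_1|$ trees outside $I_0$. This gives a function $Z:b_1\to2$ which is generic over $N_0[Y]$ for the forcing of countable partial functions from $V$. Let $y^Z$ be $y$ with $y_i$ and $y_{i'}$ exchanged whenever $Z(i)=1$. This exchange is an automorphism of $\BB(Y)$ in $N_0[Z]$, and $y$ is generic over $N_0[Z]$. So $y^Z$ is generic over $N_0$ and meets $h$.

Thus $\tau[y^Z\res b]$ is an automorphism of $\A$, and hence lies in $N_0[Y]$. Its value is therefore forced over $N_0[Y]$ by $Z\res c$ for some countable $c$. Let $Z'$ be $Z$ with all values outside $c$ reversed. Then $\tau[y^Z\res b]=\tau[y^{Z'}\res b]$. But $y^Z\res(b_1\setminus c)$ and $y^{Z'}\res(b_1\setminus c)$ are mutually generic over $N_0[y^Z\res(c\cup\dom h)]$. So the common value lies in that model, contrary to the choice of $h$. The claim is proved.

If all automorphisms of $\A$ are in $N_0$, then $\sigma(\A)\in E_0$. Otherwise, for a cardinal $\nu$, let $Y_\nu$ be the part of $Y$ belonging to trees with $\lambda_\iota\le\nu$. Take the least $\nu$ such that all automorphisms are in $N_0[Y_\nu]$. By minimality, $\nu$ is the supremum of a nonempty set of cardinals $\lambda_\iota$ with $\iota\in I_0$. So $\nu\in E'$.

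By the claim and mutual genericity, each automorphism is in $N_0[c]$ for a countable $c\subseteq Y_\nu$. Hence $\sigma(\A)\le(\nu^\omega)^V\cdot\theta=(\nu^\omega)^V$.

On the other hand, let $\theta\le\nu'<\nu$. Some countable $c\subseteq Y\setminus Y_{\nu'}$ adds a new automorphism over $N_0[Y_{\nu'}]$, and $c$ has $(\nu')^+$ disjoint copies in $Y\setminus Y_{\nu'}$. So $\sigma(\A)>\nu'$. We conclude that
$$\nu\le\sigma(\A)\le(\nu^\omega)^V.$$
By GCH in $V$ and hypothesis (ii), $\sigma(\A)\in E'$. This completes the proof of Theorem 3. \hfill$\square$

\medskip
The freedom below the continuum is not special to $\omega_1$. Let $\mu$ be any uncountable cardinal, regular or singular, with $2^\mu=\mu^+$. Apply Theorem 5 with $\kappa=\mu^+\in E_0$, and add a rigid part of power $\mu$ to the models $\A_j$. In the resulting ccc extension, the cardinals $>\mu$ which are numbers of automorphisms of models of power $\mu$ are exactly the members of $E_0$.

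Some cases with $2^\omega<2^{\omega_1}$ are not treated here. Theorem 3 assumes that the continuum has cofinality $>\omega_1$. We have shown its hypothesis (ii) to be necessary only when $2^\omega<\aleph_{\omega_1}$ and SCH holds. We have also not decided whether the exceptional cardinals of Theorem 1 can belong to $\Sp\setminus\Br$.

\end{document}
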